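# The exact privacy loss of the exponential mechanism for PCA: every rank, finite dimension, and the noise thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yun and Dudeja computed the limiting privacy loss of the exponential mechanism for PCA when the rank is fixed, the spectrum converges, and the noise is below a threshold. We prove a finite-dimensional formula for every rank $1\le k<p$. It needs no convergence of the spectrum, and its error is $O(p^{-1/2})$ in their scaling. We also settle the higher-noise regime that they left open. There the loss jumps each time a component is captured, and in a window around each jump the limit is an explicit non-Gaussian experiment.

## 1. Setting and previous results

A dataset $X$ consists of $n\ge2$ points $x\in\mathbb R^p$ with $|x|^2\le p$. A *neighbour* $X'$ adds or removes one such point. Let $\Sigma=\frac1n\sum xx^\top$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_p$ and eigenvectors $u_l$.

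The exponential mechanism [2] samples a rank-$k$ orthogonal projector $P$ from the law $\nu_X$ with Haar density proportional to $\exp(\frac{p\beta}2\operatorname{tr}\Sigma P)$. It releases a uniformly random orthonormal basis of the range of $P$, which carries no further information.

Let $T[\nu,\nu'](\alpha)$ be the least type II error of a level-$\alpha$ test of $\nu$ against $\nu'$ [3]. Put $G_\sigma=T[N(0,1),N(\sigma,1)]$, and let $D_\alpha$ denote Rényi divergence. As in [1], the privacy loss on $X$ is measured by
$$T_X(\alpha)=\inf_{X'}T[\nu_X,\nu_{X'}](\alpha),\qquad R_X(\alpha)=\sup_{X'}D_\alpha(\nu_{X'}\|\nu_X).$$
Define
$$\mathcal M(a,b,c)=\max_{0\le t\le1}\{at^2+2ct(1-t)+b(1-t)^2\}=\begin{cases}\max(a,b),&c\le\max(a,b),\\[2pt] \dfrac{c^2-ab}{2c-a-b},&\text{otherwise.}\end{cases}$$

**Assumption (A).** The rank $k$ is fixed, $p\to\infty$, and $n/p^{3/2}\to\theta\in(0,\infty)$. Also $\lambda_j\to\gamma_j<\infty$ for $j\le k+1$, with $\gamma_k>\gamma_{k+1}$, and the empirical spectral measure converges to $\mu$. Write $H_\mu(z)=\int(z-x)^{-1}d\mu(x)$.

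**Theorem (Yun–Dudeja [1, Theorem 2]).** Assume (A) and $\beta_p\to\beta>H_\mu(\gamma_k)$. Then $T_X(\alpha)\to G_{\bar\sigma_k}(\alpha)$ and $R_X(\alpha)\to\alpha\bar\sigma_k^2/2$, where
$$\bar\sigma_k^2=\frac1{2\theta^2}\,\mathcal M\Big(-H_\mu'(\gamma_k),\,0,\,\frac{\beta-H_\mu(\gamma_k)}{\gamma_k-\gamma_{k+1}}\Big).$$

To my knowledge this is the best previous result. The bound of Chaudhuri, Sarwate and Sinha [2] gives pure differential privacy with parameter of order $p^2\beta/n$, which diverges under (A). Recent work such as [4, 5] concerns error rates of other algorithms. Spherical-integral asymptotics for growing rank [6, 7] give the leading order of the log-normalizing constant, whereas the privacy loss depends on its increments up to $o(1)$.

## 2. Results

If $\Delta_k=\lambda_k-\lambda_{k+1}>0$, define
$$H_k(z)=\frac1p\sum_{i>k}\frac1{z-\lambda_i},\qquad J_k(z)=\frac1p\sum_{j\le k}\frac1{\lambda_j-z},\qquad \beta_k^*=\min_{\lambda_{k+1}<z<\lambda_k}\big(H_k(z)+J_k(z)\big),$$
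$$\sigma_k^2=\frac{p^3}{2n^2}\,\mathcal M\Big(-H_k'(\lambda_k),\ J_k'(\lambda_{k+1}),\ \frac{\beta-H_k(\lambda_k)-J_k(\lambda_{k+1})}{\Delta_k}\Big).$$
Set $\sigma_0=\bar\sigma_0=0$.

**Theorem 1 (every rank, finite dimension).** For each $K\ge2$ there is $C=C(K)$ with the following property. Let $1\le k<p$, let $X$ be any dataset with $\Delta_k>0$, and put $N=p\beta\min(\Delta_k,1)$. Suppose
$$\beta_k^*\le(1-1/K)\beta,\qquad \sigma_k\le K,\qquad N\ge C\log^3p .$$
Then
$$\sup_{0\le\alpha\le1}|T_X(\alpha)-G_{\sigma_k}(\alpha)|\le\frac C{\sqrt N},\qquad \Big|R_X(\alpha)-\frac{\alpha\sigma_k^2}2\Big|\le\frac{C\alpha^2}{\sqrt N}\quad\big(1<\alpha\le\sqrt N/C\big).$$
Moreover, with $P_\star=\sum_{j\le k}u_ju_j^\top$,
$$\Big|\mathbb E\|P-P_\star\|_F^2-\frac2\beta\sum_{j\le k}H_k(\lambda_j)\Big|\le\frac{Ck}N,\qquad \Big|\mathbb E\|P-P_\star\|_{\rm op}^2-\frac{\beta_k^*}\beta\Big|\le C\Big(\frac{\log^3p}N\Big)^{1/4}.$$

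The last estimate shows that the operator-norm error approaches its maximal value $1$ as $\beta$ decreases to $\beta_k^*$.

The terms involving $J_k$ vanish in the limit under (A), but matter at large rank. For example, take $k=p/2$ and a spectrum with two values at distance $\Delta$. Then $\beta_k^*=2/\Delta=4H_k(\lambda_k)$ and $\sigma_k^2=p^3(2\beta\Delta-1)/(8n^2\Delta^2)$ for $\beta>\beta_k^*$. The "privacy plateau" of [1], an interval of $\beta$ on which the loss is constant, is absent here.

**Theorem 2 (only $r$ components are captured).** For each $K\ge2$ there is $C=C(K)$ with the following property. Let $0\le r<k\le p/2$, $n\ge p^{3/2}/K$ and $1/K\le\beta\le K$. Suppose that

1. either $r=0$, or $\Delta_r\ge1/K$ and $\beta_r^*\le(1-1/K)\beta$;
2. $\displaystyle\omega:=\frac1{p\beta}\sum_{i:\ \lambda_i\le\lambda_{r+1}-1/K}\frac1{\lambda_{r+1}-\lambda_i}-1>0$.

Then the rank-$k$ mechanism satisfies
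$$\Big|R_X(\alpha)-\frac{\alpha\sigma_r^2}2\Big|\le\frac{C(\alpha^2+k/\omega)}{\sqrt p}\qquad\big(1<\alpha\le\omega\sqrt p/C\big).$$
Also $\sup_\alpha|T_X(\alpha)-G_{\sigma_r}(\alpha)|\to0$ along any sequence with $K$ fixed and $k/(\omega\sqrt p)\to0$. No gap at index $k$ is needed.

**Corollary.** Assume (A), and let $\beta_p\to\beta\in(0,\infty)$ with $\beta\ne H_\mu(\gamma_j)$ for all $j\le k$. Let $r=\#\{j\le k:H_\mu(\gamma_j)<\beta\}$. Then $T_X\to G_{\bar\sigma_r}$ and $R_X(\alpha)\to\alpha\bar\sigma_r^2/2$. As a function of $\beta$, the limiting loss $\bar\sigma_r$ jumps strictly upward at every $H_\mu(\gamma_j)$.

**Theorem 3 (the thresholds).** Assume (A) and $\beta_p\to\beta$, where $I=\{j\le k:H_\mu(\gamma_j)=\beta\}$ is nonempty. Put
$$r=\max I,\qquad \kappa_{jj'}=\int\frac{d\mu(x)}{(\gamma_j-x)(\gamma_{j'}-x)},\qquad\sigma_*^2=\frac{\kappa_{rr}}{2\theta^2}.$$
Suppose $\sqrt{p/(2\kappa_{rr})}\,(\beta_p-H_k(\lambda_j))\to b_j\in\mathbb R$ for $j\in I$, and put $B=\operatorname{diag}(b_j)$. For symmetric $B'$, let $Q_{B'}$ be the law on positive definite $I\times I$ matrices with density proportional to
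$$(\det\Xi)^{(k-r-1)/2}\exp\big(-\tfrac12\|\Xi-B'\|_F^2\big).$$
For a neighbour that adds ($\varepsilon=1$) or removes ($\varepsilon=-1$) the point $x$, put $w_l=\langle x,u_l\rangle/\sqrt p$ and
$$V=\frac1{2\theta^2}\sum_{\substack{j,j'\le r\\(j,j')\notin I^2}}\kappa_{jj'}w_j^2w_{j'}^2+\frac1{\theta^2}\sum_{j\le r<i}\frac{\beta-H_\mu(\gamma_j)}{\lambda_j-\lambda_i}w_j^2w_i^2 .$$
Then, uniformly over neighbours, the trade-off function and each Rényi divergence of $(\nu_X,\nu_{X'})$ differ by $o(1)$ from those of the pair
$$Q_B\otimes N(0,1),\qquad Q_{B+\varepsilon\sigma_*w_Iw_I^\top}\otimes N(\sqrt V,1).$$

**Remark (more noise can leak more).** Take $I=\{k\}$ and add $x=\sqrt p\,u_k$. The limit pair is $(Q_b,Q_{b+\sigma_*})$, where $Q_b\propto y^{-1/2}e^{-(y-b)^2/2}$ on $y>0$. Its log-likelihood ratio is bounded below, so it is not a Gaussian shift.

By (2) below, its Rényi divergence is $\alpha\sigma_*^2/2$ times an average of $\operatorname{Var}Q_{b'}$ over $b'\in[b,b+\alpha\sigma_*]$. Expanding $y^{-1/2}$ around $b$ gives $\operatorname{Var}Q_b=1+\frac1{2b^2}+O(b^{-4})$. For large $b$ the loss therefore strictly exceeds the plateau value $\alpha\sigma_*^2/2$, which holds at slightly larger fixed $\beta$. Since $\beta_k^*\le H_k(\lambda_k)+O(p^{-1/2})$ (take $z=\lambda_k-p^{-1/2}$), the first hypothesis of Theorem 1 cannot be replaced by $\beta>\beta_k^*$.

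**Scope.** As in [1], these results concern the loss on a given dataset, not the worst case over datasets. I do not treat $\beta<\beta_k^*$ when $k$ is of order $\sqrt p$ or larger, nor infinite $b_j$ in Theorem 3.

## 3. Preliminaries

Write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the nuclear norm, and put $q=p-k$.

For symmetric $A$, let $\nu_A$ have Haar density $\exp(\frac12\operatorname{tr}AP-F(A))$, and let $M(A)=\mathbb E_{\nu_A}P=2\nabla F(A)$. The function $F$ is invariant under orthogonal conjugation and is $\frac12$-Lipschitz for $\|\cdot\|_1$.

In the eigenbasis of $\Sigma$ we have $\nu_X=\nu_A$ with $A=p\beta\Sigma=\operatorname{diag}(a_l)$. Also $\nu_{X'}=\nu_{A+E}$ with
$$E=\frac{\varepsilon n}{n+\varepsilon}\Big(s\,ww^\top-\frac An\Big),\qquad s=\frac{p^2\beta}n,\qquad w=\frac x{\sqrt p}.\tag1$$
Since $\operatorname{tr}\Sigma\le p$, we have $\|A/n\|_1\le s$ and $\|E\|_1\le4s$.

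Put $\psi(t)=F(A+tE)-F(A)$. The log-likelihood ratio is $\Lambda=\frac12\operatorname{tr}EP-\psi(1)$, and
$$\psi'(t)=\tfrac12\operatorname{tr}EM(A+tE),\qquad D_\alpha(\nu_{A+E}\|\nu_A)=\frac1{\alpha-1}\int_1^\alpha\psi'-\int_0^1\psi'.\tag2$$

**Lemma 1.** (a) For two pairs of equivalent laws, the uniform distance between their trade-off functions is at most the Wasserstein distance $W_1$ between the laws of their log-likelihood ratios under the alternatives.

(b) Suppose that for every real $t$, $\psi_p(t)-t\psi_p(1)$ converges to the finite value $\log\mathbb E_{\rm null}e^{t\Lambda_\infty}$ of a fixed pair. Then the Rényi divergences converge, and the trade-off functions converge uniformly.

*Proof.* Neyman–Pearson duality gives $T(\alpha)=\sup_{y\ge0}\{\mathbb E_{\rm alt}\min(1,ye^{-\Lambda})-y\alpha\}$. The integrand is 1-Lipschitz in $\Lambda$, which proves (a). In (b), the moment generating functions of $\Lambda$ converge everywhere, under both hypotheses. This implies convergence in $W_1$. ∎

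The next identity is a form of the classical differential equations for matrix hypergeometric functions [8, §7.5].

**Lemma 2.** Let $A=\operatorname{diag}(a_1\ge\dots\ge a_p)$. Then $M(A)=\operatorname{diag}(m_l)$, the entries $P_{ll'}$ with $l<l'$ are centred and uncorrelated, and
$$(a_l-a_{l'})\,\mathbb EP_{ll'}^2=m_l-m_{l'}.\tag3$$
In particular $m_1\ge\dots\ge m_p$. If $a_l-a_i\ge d>0$ for all $i$ in a set $\mathcal S$, then
$$m_l\Big(m_l-1+\sum_{i\in\mathcal S}\frac1{a_l-a_i}\Big)\le\frac kd.\tag4$$

*Proof.* The first two claims follow from invariance under sign changes of coordinates.

Under an infinitesimal rotation of the $(l,l')$ plane, $\dot P_{ll}=-\dot P_{l'l'}=2P_{ll'}$ and $\dot P_{ll'}=P_{l'l'}-P_{ll}$. Differentiating the invariant Haar integral of $P_{ll'}e^{\operatorname{tr}AP/2}$ gives (3).

Since $P^2=P$, we have $m_l-m_l^2\ge\mathbb E(P_{ll}-P_{ll}^2)\ge\sum_{i\in\mathcal S}\mathbb EP_{li}^2$. Now (4) follows from (3) and $\sum_i m_i= k$. ∎

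The case $r=k$ of the following coordinates is from [1]. Let $1\le r\le k$, with $r=k$ or $k\le p/2$. Split $\mathbb R^p=\mathbb R^r\oplus\mathbb R^{p-r}$ into a top and a bottom block, and let $S$ be the top block of $P$. Almost surely $S$ is invertible and $W=\operatorname{ran}P\cap\mathbb R^{p-r}$ has dimension $k-r$. Put $Z=P_{\rm bottom,top}S^{-1/2}$. This maps $\mathbb R^r$ into the $q$-dimensional space $W'=\mathbb R^{p-r}\ominus W$, and
$$S=\mathrm{Id}-Z^\top Z,\qquad P=\Pi_W+\begin{pmatrix}S^{1/2}\\Z\end{pmatrix}\begin{pmatrix}S^{1/2}\\Z\end{pmatrix}^{\!\top},\tag5$$
where $\Pi_W$ is the projector onto $W$.

**Lemma 3.** Let $\tilde a_{k+1}\ge\dots\ge\tilde a_p$ be the eigenvalues of the compression of $A$ to $W'$. By interlacing, $a_i\le\tilde a_i\le a_{i-k+r}$. Given $W$, in the corresponding eigenbasis, $Z$ has density proportional to
$$\det(\mathrm{Id}-Z^\top Z)^{(k-r-1)/2}\,\mathbf 1_{\{\|Z\|<1\}}\exp\Big(-\frac12\sum_{j\le r,\ i>k}(a_j-\tilde a_i)Z_{ij}^2\Big).$$

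*Proof.* First take $A=0$ and $r\le q$. Then $S$ has the matrix beta density, proportional to $(\det S)^{(k-r-1)/2}\det(\mathrm{Id}-S)^{(q-r-1)/2}$ [8, §3.3]. By $O(p-r)$-invariance, $S$ is independent of $W$, and given $W$ the law of $Z$ is invariant under $O(W')$. Such a law is determined by the law of $Z^\top Z$. Lebesgue measure pushes forward under $Z\mapsto Z^\top Z$ to a multiple of $\det(Z^\top Z)^{(q-r-1)/2}$. This proves the claim for $A=0$.

If $r=k>q$, apply the same argument to $\mathrm{Id}-P$ with the blocks exchanged, which replaces $Z$ by $-Z^\top$.

For general $A$, (5) gives $\operatorname{tr}AP=\operatorname{tr}A\Pi_W+\sum_{j\le r}a_j-\sum(a_j-\tilde a_i)Z_{ij}^2$. ∎

## 4. Comparison with a Gaussian matrix

In Sections 4 and 5 we take $r=k$, and indices satisfy $j\le k<i$. Constants $c,C>0$ and implicit constants depend only on $K$.

In this section $A$ is any diagonal matrix with nonincreasing entries such that
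$$g:=a_k-a_{k+1}\ge C\log^3p,\qquad \eta:=\min_{a_{k+1}<z<a_k}\sum_l\frac1{|a_l-z|}\le1-\frac1K,\tag6$$
with $C$ sufficiently large. For $A=p\beta\Sigma$ we have $g=p\beta\Delta_k\ge N$ and $\eta=\beta_k^*/\beta$.

Let $\nu$ be the law of $Z$ under $\nu_A$. Let $\Gamma$ be the law with independent entries $Z_{ij}\sim N(0,(a_j-a_i)^{-1})$. Put
$$\hat Z=\begin{pmatrix}0&Z^\top\\Z&0\end{pmatrix},\qquad \bar m_j=1-\sum_i\frac1{a_j-a_i},\qquad\bar m_i=\sum_j\frac1{a_j-a_i}.$$
By (6),
$$(1-\bar m_j)+\bar m_i\le\eta\quad\text{for all }j\le k<i.\tag7$$

The proof in [1] shows that $\nu$ and $\Gamma$ are close in total variation for fixed $k$. We use instead that the log-density of $\nu$ relative to $\Gamma$ has, on a typical set, a gradient bounded in operator norm. This holds at every rank.

### 4.1 The norm

The complex analogue of $\Gamma$ is the generalized Wishart model of Borodin and Péché [9], whose largest eigenvalue is a last-passage time. That connection suggests the formula for $\eta$. We derive the real case from the following published result.

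**Fact** ([10, Theorem 1.1], with Lehner's formula [11, Lemma 2.4]). For a centred symmetric $p\times p$ matrix $Y$ with jointly Gaussian entries,
$$\Big|\mathbb E\|Y\|-\inf_{D\succ0}\lambda_{\max}(D^{-1}+\mathbb E\,YDY)\Big|\le C\big(\|\operatorname{Cov}Y\|\,\|\mathbb EY^2\|\log^3p\big)^{1/4}.$$
Here $\operatorname{Cov}Y$ is the covariance matrix of the entries and $C$ is universal.

**Lemma 4.** $\big|\mathbb E_\Gamma\|Z\|-\sqrt\eta\big|\le C(g^{-1}\log^3p)^{1/4}$.

*Proof.* Take $Y=\hat Z$. Then $\|\operatorname{Cov}Y\|=2/g$, and $\|\mathbb EY^2\|\le1$ by (7). It remains to show that the infimum equals $\sqrt\eta$.

We may restrict to $D=\operatorname{diag}(y_l)$. Indeed, $(D^{-1})_{ll}\ge1/D_{ll}$, the diagonal of $\mathbb EYDY$ depends only on that of $D$, and $\mathbb EYDY$ is diagonal when $D$ is. For $R>0$ put
$$f_1(z)=R-\sum_i\frac{y_i}{z-a_i},\qquad f_2(z)=R-\sum_j\frac{y_j}{a_j-z}.$$
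The condition $\lambda_{\max}\le R$ says that $y_jf_1(a_j)\ge1$ and $y_if_2(a_i)\ge1$ for all $i,j$. Partial fractions give
$$f_1(z)f_2(z)=R^2-\sum_j\frac{y_jf_1(a_j)}{a_j-z}-\sum_i\frac{y_if_2(a_i)}{z-a_i}.\tag8$$
If the condition holds, then $f_1(a_k)>0$, so $f_1$ has a zero in $(a_{k+1},a_k)$. Evaluating (8) there gives $R^2\ge\eta$.

Conversely, let $R^2>\eta$ and $f(z)=R^2-\sum_j(a_j-z)^{-1}-\sum_i(z-a_i)^{-1}$. This function has two zeros in $(a_{k+1},a_k)$. It also has one between any two consecutive distinct poles on the same side of that interval. By degree, these are all its zeros.

Factor $f=f_1f_2$ with $f_1(\infty)=f_2(\infty)=R$. Assign to $f_1$ each pole $a_i$ and the zero immediately to its right. Assign to $f_2$ each pole $a_j$ and the zero immediately to its left. By interlacing, $f_1$ and $f_2$ have the form above with all $y_l>0$, where residues are split equally among repeated $a_l$. Comparing residues in (8) shows that the condition holds with equality. ∎

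### 4.2 Integration by parts

Call a function $f$ of $Z$ *$L$-Lipschitz* if it is so for the operator norm, that is, if $\|\nabla f\|_1\le L$.

The covariance operator of $\Gamma$ is $\mathcal CY=\int_0^\infty e^{tA_{\rm bottom}}Ye^{-tA_{\rm top}}dt$, so $\|\mathcal CY\|_1\le\|Y\|_1/g$. With $Z'\sim\Gamma$, define
$$U_f(Z)=\mathcal C\int_0^1\mathbb E\,\nabla f\big(tZ+\sqrt{1-t^2}Z'\big)\,dt,\qquad\text{so that }\|U_f\|_1\le L/g .$$
The Gaussian covariance identity reads $\operatorname{Cov}_\Gamma(f,h)=\mathbb E_\Gamma\langle U_f,\nabla h\rangle$. Its use in Stein's method follows Chatterjee [12].

**Lemma 5.** Let $\pi\propto e^\Psi\Gamma$, with $\Psi$ bounded and smooth and $\|\nabla\Psi\|\le b$. Let $f$ be $L$-Lipschitz and $\bar f=f-\mathbb E_\Gamma f$. For Lipschitz $h$,
$$\mathbb E_\pi[\bar fh]=\mathbb E_\pi\big[\langle U_f,\nabla h\rangle+h\langle U_f,\nabla\Psi\rangle\big].\tag9$$
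Consequently $|\mathbb E_\pi\bar f|\le Lb/g$ and $\|\bar f\|_{L^2(\pi)}\le L(g^{-1/2}+b/g)$.

*Proof.* Apply the covariance identity to $f$ and $he^\Psi$ to get (9). Taking $h=1$ gives the first bound. Taking $h=\bar f$ shows that $x=\|\bar f\|_{L^2(\pi)}$ satisfies $x^2\le L^2/g+xLb/g$, which gives the second. ∎

### 4.3 Removing the boundary singularity

Put $\delta=(1-\sqrt{1-1/K})/3$ and $\mathcal G=\{\|Z\|\le1-\delta\}$. Fix an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1-\delta]$. Define
$$\varphi_0(x)=-\tfrac14\chi(x)\log(1-x^2),\qquad \varphi_1(x)=\chi(x)x\sqrt{1-x^2},\qquad \varphi_2(x)=\chi(x)x^2,$$
$$\Psi_0(Z)=\operatorname{tr}\varphi_0(\hat Z),\qquad\tilde P(Z)=P_\star+\varphi_1(\hat Z)+(\mathrm{Id}-2P_\star)\varphi_2(\hat Z),\qquad\pi\propto e^{\Psi_0}\Gamma .$$
By (5) and Lemma 3, $\tilde P=P$ on $\mathcal G$, and $\pi$ and $\nu$ have the same conditional law on $\mathcal G$.

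For $\varphi\in C_c^\infty$, write $\varphi(Y)=\int\hat\varphi(t)e^{\mathrm itY}dt$ and differentiate by Duhamel's formula. This bounds the first two derivatives of $Y\mapsto\varphi(Y)$ in operator norm, and the first in Frobenius norm, independently of the dimension. Hence:

- $\tilde P$ and its first two derivatives are bounded by $C$ in operator norm.
- $\|\nabla\Psi_0\|\le C$, since $\nabla\operatorname{tr}\varphi_0(Y)=\varphi_0'(Y)$.
- The Euclidean Hessian of $\Psi_0$ is at most $C$, so $\pi$ is $(g/2)$-strongly log-concave.

**Lemma 6.** The set $\mathcal G^c$ has mass at most $Ce^{-cg}$ under each of $\Gamma,\pi,\nu$. Moreover,
$$\max_l|m_l-\bar m_l|\le C/g.\tag{10}$$

*Proof.* Lemmas 4 and 5, with $f=\|Z\|$, give
$$\big\|\,\|Z\|-\sqrt\eta\,\big\|_{L^2(\pi)}\le C(g^{-1}\log^3p)^{1/4}.\tag{11}$$
So the set $\{\|Z\|\le1-2\delta\}$ has $\pi$-mass at least $1/2$. By Gaussian isoperimetry for strongly log-concave measures [13], the points at Frobenius distance at least $t$ from it have $\pi$-mass at most $e^{-gt^2/4}$.

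Let $\mathcal N$ count the singular values of $Z$ above $1-\delta$. By Mirsky's inequality, that distance is at least $\delta\sqrt{\mathcal N}$. Therefore
$$\pi(\mathcal N\ge m)\le\epsilon^m,\qquad\epsilon:=e^{-g\delta^2/4}.$$
The same argument applies to $\Gamma$.

Next, $\nu\propto h\pi$ with $h=\mathbf 1_{\{\|Z\|<1\}}\prod_d(1-d^2)^{-(1-\chi(d))/2}$, the product running over the singular values of $Z$. Since $h=1$ on $\mathcal G$, we have $\mathbb E_\pi h\ge1/2$. Where $1-\|Z\|^2\ge\epsilon$, we have $h\le\epsilon^{-\mathcal N/2}$. Thus
$$\nu\big(\mathcal G^c,\ 1-\|Z\|^2\ge\epsilon\big)\le2\sum_{m\ge1}\epsilon^{m/2}\le C\sqrt\epsilon .$$

For the remaining event, let $z_j$ be the $j$th column of $Z$ and $Z_{-j}$ the other columns. Put $\xi_j=z_j^\top(\mathrm{Id}-Z_{-j}Z_{-j}^\top)^{-1}z_j$. Then $\det S=(1-\xi_j)\det(\mathrm{Id}-Z_{-j}^\top Z_{-j})$, and so $(S^{-1})_{jj}=(1-\xi_j)^{-1}$.

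Under $\nu$, given $Z_{-j}$ and the direction of $z_j$, the density of $\xi_j$ on $(0,1)$ is proportional to $\xi^{q/2-1}(1-\xi)^{-1/2}$ times a decreasing exponential. So $1-\xi_j$ stochastically dominates a $\mathrm{Beta}(1/2,q/2)$ variable, and $\nu(1-\xi_j\le x)\le C\sqrt{qx}$. If $1-\|Z\|^2<\epsilon$, then $\operatorname{tr}S^{-1}>1/\epsilon$, so some $1-\xi_j<k\epsilon$. This has probability at most $Cp^2\sqrt\epsilon\le Ce^{-cg}$.

Finally, Lemma 5 gives $|\mathbb E_\pi\tilde P_{ll}-\mathbb E_\Gamma\tilde P_{ll}|\le C/g$. By the tail bounds, these two expectations are within $Ce^{-cg}$ of $m_l$ and $\bar m_l$ respectively. For the second we also use that fixed moments of $\|Z\|$ under $\Gamma$ are bounded, by Gaussian concentration. ∎

## 5. Proof of Theorem 1

We have $\|P-P_\star\|_F^2=2\sum_j(1-P_{jj})$ and $\|P-P_\star\|=\|Z\|$. The two error estimates therefore follow from Lemma 6 and (11). For the privacy statements, put $\rho=s/\sqrt g$.

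**Step 1: a quadratic form.** Define a symmetric matrix $L$ by
$$L_{jj'}=\sum_i\frac1{(a_j-a_i)(a_{j'}-a_i)},\qquad L_{ii'}=\sum_j\frac1{(a_j-a_i)(a_j-a_{i'})},\qquad L_{ij}=\frac{\bar m_j-\bar m_i}{a_j-a_i}.$$
Let $\mathsf a=L_{kk}$, $\mathsf b=L_{k+1,k+1}$ and $\mathsf c=L_{k,k+1}$. Clearly $L_{jj'}\le\mathsf a$ and $L_{ii'}\le\mathsf b$. The identity
$$\bar m_j-\bar m_i=(a_j-a_k)L_{jk}+g\,\mathsf c+(a_{k+1}-a_i)L_{k+1,i}$$
gives $L_{ij}\le\max(\mathsf a,\mathsf b,\mathsf c)$. Replacing $\mathsf c$ by this maximum does not change $\mathcal M(\mathsf a,\mathsf b,\mathsf c)$. Hence
$$\max_{|w|\le1}\frac{s^2}2\sum_{l,l'}L_{ll'}w_l^2w_{l'}^2=\frac{s^2}2\mathcal M(\mathsf a,\mathsf b,\mathsf c)=\sigma_k^2,\tag{12}$$
and the maximum is attained at a unit vector $w_\star\in\operatorname{span}(u_k,u_{k+1})$.

By (7), $\mathsf a,\mathsf b,\mathsf c\le1/g$ and $\mathsf c\ge1/(Kg)$. So $\rho^2/(4K)\le\sigma_k^2\le\rho^2/2$. In particular $\rho\le C$.

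**Step 2: a Stein identity.** Let $E$ be any symmetric matrix with $\|E\|_1\le4s$. Define
$$c_E=\tfrac12\mathbb E_\Gamma\operatorname{tr}E\tilde P,\qquad\ell=\tfrac12\operatorname{tr}E\tilde P-c_E,\qquad v=v(E)=\mathbb E_\Gamma\ell^2,$$
$$\tau=\langle U_\ell,\nabla\ell\rangle,\qquad e_0=\langle U_\ell,\nabla\Psi_0\rangle,\qquad\pi_t\propto e^{t\ell}\pi .$$
The bounds on $\tilde P$ give $\|\nabla\ell\|_1\le Cs$. They also show that the derivative of $\nabla\ell$ in a direction $Y$ has nuclear norm at most $Cs\|Y\|$. The same bounds, divided by $g$, hold for $U_\ell$. Thus $\tau$ is $C\rho^2$-Lipschitz, and $\mathbb E_\Gamma\tau=v$ by the covariance identity.

Apply Lemma 5 with $\Psi=\Psi_0+t\ell$ and $b=C(1+|t|s)$. Taking $f=\tau$ and then $f=\ell$, we obtain
$$\|\tau-v\|_{L^2(\pi_t)}\le C\rho^2(1+|t|)g^{-1/2},\qquad |e_0|\le C\rho g^{-1/2},\tag{13}$$
$$\mathbb E_{\pi_t}[\ell\,\phi(\ell)]=\mathbb E_{\pi_t}\big[\tau\phi'(\ell)+(t\tau+e_0)\phi(\ell)\big]\quad\text{for Lipschitz }\phi.\tag{14}$$

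Both $\ell$ and $\frac12\operatorname{tr}EP-c_E$ are bounded by $Cs\le C\sqrt g$, and they agree on $\mathcal G$. For $|t|\le c\sqrt g$ with $c$ small, Lemma 6 shows that $\pi_t$ and $\nu_{A+tE}$ still give $\mathcal G^c$ mass exponentially small in $g$. They also have the same conditional law on $\mathcal G$. So the laws of these two variables, under $\pi_t$ and $\nu_{A+tE}$ respectively, are exponentially close in total variation and in $W_1$.

Taking $\phi=1$ in (14) now gives
$$\psi'(t)=c_E+tv+O\big((1+t^2)g^{-1/2}\big)\qquad(|t|\le c\sqrt g).\tag{15}$$

**Step 3: the variance.** Write $E=E_d+E_o$ for the block-diagonal and off-diagonal parts. The corresponding functions $\ell_d$ and $\ell_o$ are even and odd in $Z$, so $v(E)=v(E_d)+v(E_o)$.

Up to a constant and an $L^2(\Gamma)$ error $Cse^{-cg}$, the function $\ell_d$ equals $\frac12(\operatorname{tr}E_{\rm bottom}ZZ^\top-\operatorname{tr}E_{\rm top}Z^\top Z)$. The variance of this Gaussian quadratic form is
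$$\frac12\sum_{j,j'}L_{jj'}E_{jj'}^2+\frac12\sum_{i,i'}L_{ii'}E_{ii'}^2-\sum_{i,j}\frac{E_{ii}E_{jj}}{(a_j-a_i)^2}.$$
The last sum is $O(\|E\|_1^2/g^2)=O(\rho^2/g)$.

For the odd part, note that $\|E_o\|_1\le\|E\|_1$, so Step 2 applies to $E_o$. Take $t=0$ and $\phi(x)=x$. Since $\|\ell_o\|_{L^2(\pi)}\le C\rho$ by Lemma 5, we get $v(E_o)=\mathbb E_\pi\ell_o^2+O(\rho^2g^{-1/2})$. Replacing $\pi$ by $\nu$ costs $Cs^2e^{-cg}$. By (3) and (10),
$$\mathbb E_\nu\Big(\sum_{i,j}E_{ij}P_{ij}\Big)^2=\sum_{i,j}E_{ij}^2\frac{m_j-m_i}{a_j-a_i}=\sum_{i,j}L_{ij}E_{ij}^2+O(\rho^2/g).$$
Altogether,
$$v(sww^\top)=\frac{s^2}2\sum_{l,l'}L_{ll'}w_l^2w_{l'}^2+O(\rho^2g^{-1/2}).$$

For $E=A/n$ the quadratic form is $-\chi^2_{kq}/(2n)$. Since $k\Delta_k\le\operatorname{tr}\Sigma\le p$,
$$\frac{kq}{n^2}=\rho^2\,\frac{kq\Delta_k}{p^3\beta}\le\frac{\rho^2}N .$$
Hence $v(A/n)\le C\rho^2/N$, and also $1/n\le CN^{-1/2}$. The map $E\mapsto\sqrt{v(E)}$ is a seminorm. By (1) and (12), every neighbour therefore satisfies
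$$\sqrt{v(E)}\le\sigma_k(1+CN^{-1/2}),\tag{16}$$
and the neighbour that adds $\sqrt p\,w_\star$ satisfies $\sqrt{v(E)}\ge\sigma_k(1-CN^{-1/2})$.

By (2) and (15), $D_\alpha=\alpha v/2+O(\alpha^2g^{-1/2})$. This proves the Rényi statement.

**Step 4: the trade-off function.** Let $v'\ge\max(v,\sigma_k^2/4)$. Append to the pair $(\nu_A,\nu_{A+E})$ the independent pair $(N(0,1),N(\sqrt{v'-v},1))$. This can only lower the trade-off function.

Let $Y=\ell-v+\sqrt{v'-v}\,\zeta$, where $Z\sim\pi_1$ and $\zeta$ is an independent standard normal. By (15), $\psi(1)=c_E+v/2+O(g^{-1/2})$. So under the alternative, the law of the enlarged log-likelihood ratio is within $Cg^{-1/2}$ in $W_1$ of the law of $Y+v'/2$. By (14) and integration by parts in $\zeta$,
$$\mathbb E[Y\phi(Y)-v'\phi'(Y)]=\mathbb E\big[(\tau-v)\phi'(Y)+(\tau-v+e_0)\phi(Y)\big].$$
For a 1-Lipschitz test function, the solution $\phi$ of Stein's equation for $N(0,v')$ satisfies $|\phi|\le2$ and $|\phi'|\le1/\sqrt{v'}$ [14, Lemma 2.4]. Since $\sqrt{v'}\ge c\rho$, (13) gives $W_1(Y,N(0,v'))\le Cg^{-1/2}$. By Lemma 1(a), the enlarged trade-off function is uniformly within $Cg^{-1/2}$ of $G_{\sqrt{v'}}$.

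Now use $|G_a-G_b|\le|a-b|$ and (16). Taking $v'=\max(v,\sigma_k^2)$ for each neighbour gives $T_X\ge G_{\sigma_k}-CN^{-1/2}$. Taking $v'=v$ for the neighbour that adds $\sqrt p\,w_\star$ gives the matching upper bound. ∎

## 6. Proof of Theorem 2 and the Corollary

We compare the rank-$k$ and rank-$r$ mechanisms, marking the rank by a subscript on $M$ and $\psi$. For $r=0$, set $M_0=0$ and $\psi_0=0$. Since $\omega\le K^2$, the stated range of $\alpha$ is empty unless $p$ is large, so we assume that it is.

**The hypotheses are stable.** Fix a neighbour and $|t|\le\omega\sqrt p/C$. By (1) and Weyl's inequality, the eigenvalues of $(A+tE)/(p\beta)$ are within $\epsilon=4K\omega/C$ of the $\lambda_l$. For large $C$, the expression in hypothesis 2, over the same index set, remains at least $\omega/2$. Its denominators remain at least $1/(2K)$.

Hypothesis 1 persists with $2K$ in place of $K$. To see this, move the minimizer $z$ a fraction $\vartheta=2\epsilon/\Delta_r$ of the way to the midpoint of the gap. The new point $z'$ satisfies $|\lambda_l-z'|\ge(1-\vartheta)|\lambda_l-z|+\epsilon$ for all $l$. So $\beta_r^*$ grows by a factor of at most $(1-\vartheta)^{-1}$.

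**The two means are close.** Let $a_l$ now denote the eigenvalues of $A+tE$, and let $m_l$ be those of $M_k(A+tE)$. For $j\le r$ put $h_j=\sum_{i>r}(a_j-a_i)^{-1}$, which is at most $1-1/(2K)$.

- By (4) with $l=r+1$, we have $m_i\le m_{r+1}\le Ck/(p\omega)$ for all $i>r$.
- By (4) with $l=j\le r$ and $\mathcal S=\{i>r\}$, we have $m_j(m_j-1+h_j)\le Ck/p$. Hence $m_j\le1-h_j+Ck/p$.
- Since $r<k$, the determinant exponent in Lemma 3 is nonnegative. The function $\det(\mathrm{Id}-Z^\top Z)=\det(\mathrm{Id}+\hat Z)$ is even and log-concave on $\{\|Z\|<1\}$. By the Brascamp–Lieb inequality [15], multiplying a Gaussian density by a log-concave function does not increase its covariance. So $\mathbb E[Z_{ij}^2\mid W]\le(a_j-\tilde a_i)^{-1}$, and interlacing gives $m_j\ge1-h_j$.

On the other hand, (10) at rank $r$ shows that $M_r(A+tE)$ has eigenvalues $1-h_j+O(1/p)$ for $j\le r$, and $O(k/p)$ otherwise. Both means are diagonal in the same basis. Therefore $\|M_k-M_r\|\le Ck/(p\omega)$, and (2) gives
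$$|\psi_k'(t)-\psi_r'(t)|\le\frac{Ck}{\omega\sqrt p}.\tag{17}$$

**Conclusion.** For $r\ge1$, Theorem 1 applies at rank $r$, because $N\ge p/K^2$ and $\sigma_r^2\le p^3\beta/(2n^2\Delta_r)\le K^4$. Together with (2) and (17), this gives the Rényi bound.

For the trade-off statement, take any sequence of neighbours. Pass to a subsequence on which $\sigma_r$ and the rank-$r$ variance $v(E)$ converge, the latter to $v_\infty$. By (15) and (17), $\psi_k(t)-t\psi_k(1)\to v_\infty(t^2-t)/2$ for every $t$. Lemma 1(b) gives uniform convergence of the trade-off function to $G_{\sqrt{v_\infty}}$. By (16), $\sqrt{v_\infty}\le\lim\sigma_r$, with equality for the neighbour that adds $\sqrt p\,w_\star$. The case $r=0$ is the same with $v=0$. ∎

**Proof of the Corollary.** If $r\ge1$, then $\gamma_r>\gamma_{r+1}$. For fixed $z$ in this gap and large $p$,
$$H_r(\lambda_r)\le\beta_r^*\le H_r(z)+J_r(z)\to H_\mu(z).$$
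Letting $z\uparrow\gamma_r$ gives $\beta_r^*\to H_\mu(\gamma_r)<\beta$. Also $\sigma_r\to\bar\sigma_r$.

If $r=k$, apply Theorem 1. If $r<k$, then for large $K$ we have $\liminf\omega\ge H_\mu(\gamma_{r+1})/\beta-1>0$, and Theorem 2 applies.

At a threshold $H_\mu(\gamma_j)$, the right limit of $2\theta^2\bar\sigma_r^2$ is $-H_\mu'(\gamma_j)$. The left limit is either $0$ or at most the largest argument of $\mathcal M$. Each such argument is strictly less than $-H_\mu'(\gamma_j)$, because $H_\mu$ is strictly convex and decreasing. ∎

## 7. Proof of Theorem 3

Take any sequence of neighbours, and pass to a subsequence on which $w_1,\dots,w_r$ and $V$ converge. By Lemma 1(b), it suffices to compute $\psi(t)$ for each fixed $t$, up to a linear term and $o(1)$. Blocks now refer to the splitting at $r$, where $a_r-a_{r+1}\asymp p$. Recall that $\|E\|_1=O(\sqrt p)$.

**Step 1: rotate away the off-diagonal block.** Let $\Omega$ be the antisymmetric off-diagonal matrix with $\Omega_{ji}=E_{ji}/(a_j-a_i)$ for $j\le r<i$. Then $[\Omega,A]=-E_o$. The integral formula for $\mathcal C$ gives $\|\Omega\|_1=O(p^{-1/2})$. In nuclear norm,
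$$e^{t\Omega}(A+tE)e^{-t\Omega}=A+tE_d+\tfrac{t^2}2[\Omega,E_o]+t^2[\Omega,E_d]+O(p^{-1/2}).$$
The term $t^2[\Omega,E_d]$ is off-diagonal with nuclear norm $O(1)$. A second conjugation of the same kind, with generator of norm $O(1/p)$, removes it at cost $O(p^{-1/2})$. Therefore
$$\psi(t)=F(A+D)-F(A)+o(1),\qquad D=tE_d+t^2E^{(2)},$$
where $E^{(2)}=\frac12[\Omega,E_o]$ is block diagonal, $\|E^{(2)}\|_1=O(1)$, and $E^{(2)}_{jj}=\sum_{i>r}E_{ij}^2/(a_j-a_i)$ for $j\le r$.

**Step 2: discard the bottom block.** We claim that $m_{r+1}=O(1/p)$ for every symmetric matrix within $O(\sqrt p)$ of $A$ in operator norm.

If $r<k$, this follows from (4) with $\mathcal S=\{i>k\}$, since $H_\mu(\gamma_{r+1})>\beta$.

If $r=k$, then in the eigenbasis $P_{k+1,k+1}=|z|^2$, where $z$ is the first row of $Z$. Put $u=\sum_j(a_j-a_{k+1})z_j^2$, so that $u\ge cp|z|^2$. Given the other rows and the direction of $z$, Lemma 3 shows that $u$ has density proportional to $u^{k/2-1}(1-u/y)^{-1/2}e^{-u/2}$ on $(0,y)$, for some $y>0$. The mean of this law is continuous in $y$, is at most $y$, and tends to $k$ as $y\to\infty$. So it is bounded, which proves the claim.

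Since $\nabla F=M/2$, deleting the bottom block of $D$ changes $F(A+D)$ by $O(\|D\|_1/p)=o(1)$.

Put $\bar S=\operatorname{diag}(1-H_k(\lambda_j)/\beta_p)_{j\le r}$ and $Y=\sqrt p\,(S-\bar S)$. Then
$$\psi(t)=\frac t2\operatorname{tr}E_{\rm top}\bar S+\frac{t^2}2\sum_{j\le r}E^{(2)}_{jj}\bar S_{jj}+\log\mathbb E_{\nu_A}e^{\operatorname{tr}\Theta_pY}+o(1),\tag{18}$$
where $\Theta_p=D_{\rm top}/(2\sqrt p)\to\frac{t\varepsilon\beta}{2\theta}(w_jw_{j'})_{j,j'\le r}$. The first term of (18) is linear in $t$. By (1), the sum $\sum_jE^{(2)}_{jj}\bar S_{jj}$ equals the second term of $V$ up to $o(1)$.

**Step 3: the top block.** Condition on an arbitrary sequence of values of $W$. The limit found below does not depend on that sequence, so it also holds unconditionally.

First let $Z$ follow only the Gaussian factor in Lemma 3. By interlacing, $\mathbb ES=\bar S+O(1/p)$. The matrix $Y-\mathbb EY$ is a sum of $q$ independent centred terms. Each is $p^{-1/2}$ times a quadratic function of $r$ Gaussians of bounded variance. So $Y$ has bounded exponential moments of every fixed order for large $p$. It converges in law to a symmetric matrix with independent entries
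$$Y^\infty_{jj'}\sim N\big(0,(1+\mathbf 1_{j=j'})\kappa_{jj'}/\beta^2\big),\qquad j\le j'.$$
In particular $\Xi=\beta\sqrt{p/(2\kappa_{rr})}\,S_{II}$ has limiting density proportional to $e^{-\|\Xi-B\|_F^2/2}$.

The true conditional law is this Gaussian law reweighted by
$$\mathcal W=(p^{|I|/2}\det S)^{(k-r-1)/2}\,\mathbf 1_{\{S\succ0\}}.$$
Let $S'$ be the block of $S$ with indices below $\min I$. It converges in probability to a positive definite constant, and its Schur complement in $S$ is $S_{II}+O_{\mathbb P}(1/p)$. Hence $\mathcal W$ converges in law, jointly with $Y$, to a positive constant times $(\det\Xi)^{(k-r-1)/2}\mathbf 1_{\{\Xi\succ0\}}$.

We check that $\mathcal W$ is bounded in $L^{3/2}$. If $r<k$, this follows from Hadamard's inequality, which gives $p^{|I|/2}\det S\le\prod_{j\in I}\sqrt p\,S_{jj}$ on $\{S\succ0\}$.

If $r=k$, write $\det S=\prod_j(1-\xi_j)$, where now $\xi_j=z_j^\top(\mathrm{Id}-Z_{<j}Z_{<j}^\top)^{-1}z_j$ and $Z_{<j}$ consists of the earlier columns. We have $S\succ0$ exactly when, successively, all $\xi_j<1$. Given the earlier columns and the direction of $z_j$, the variable $\xi_j$ is a multiple of a $\chi_q^2$ variable, whose logarithm has density at most $C\sqrt p$. So $\mathbb P(0<1-\xi_j<x\mid Z_{<j})\le C\sqrt p\,x$. It follows that, for $0<u<1$,
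$$\mathbb E\big[(\sqrt p(1-\xi_j))^{-u}\mathbf 1_{\{\xi_j<1\}}\mid Z_{<j}\big]\le C_u .$$
Integrating out the columns in $I$, last first, with $u=3/4$ gives $\mathbb E\mathcal W^{3/2}\le C\,\mathbb E[(\det S')^{-3/4}\mathbf 1_{\{S'\succ0\}}]$.

By Bernstein's inequality, $\det S'\ge c$ outside an event of probability $Ce^{-cp}$. The displayed bound with $u=7/8$ gives $\mathbb E[(\det S')^{-7/8}\mathbf 1_{\{S'\succ0\}}]\le Cp^{k}$. Hölder's inequality now shows that $\mathbb E\mathcal W^{3/2}$ is bounded.

Thus $\mathcal W$ and $\mathcal We^{\operatorname{tr}\Theta_pY}$ are uniformly integrable, and the expectation in (18) converges. In the reweighted limit, $\Xi\sim Q_B$, and the entries of $Y^\infty$ outside $I\times I$ keep their Gaussian laws and are independent of $\Xi$. Those entries contribute $t^2/2$ times the first term of $V$. Up to a term linear in $t$,
$$\psi(t)=\log\mathbb E_{Q_B}\exp\big(t\varepsilon\sigma_*\,w_I^\top\Xi w_I\big)+\frac{t^2V}2+o(1).$$
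Up to a linear term, this is the cumulant generating function of the log-likelihood ratio of the stated pair. Lemma 1(b) completes the proof. ∎
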